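\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Projectively induced extremal metrics and regular quantizations\\ on symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Loi, Salis and Zuddas predicts that an extremal K\"ahler metric induced by a finite-dimensional complex projective space is homogeneous. We prove it for all smooth equivariant compactifications of complex simple Lie groups, in every rank and every K\"ahler class. More generally, we prove it for compactifications of irreducible complex symmetric spaces, assuming in the Hermitian case that the K\"ahler form is exact on the open orbit. The metric is not assumed to be Einstein. It follows that these varieties admit a regular quantization only if they are Hermitian symmetric. The proof continues the convex function which describes the metric to a complex torus, where the absence of poles in the scalar curvature determines how the potential can factor.
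\end{abstract}

\section{Introduction}

In \cite{Ca53}, Calabi began the study of \emph{projectively induced} K\"ahler metrics, that is, pullbacks of the Fubini--Study metric by holomorphic immersions into some $\PP^N$ with $N<\infty$. The homogeneous ones were classified by Takeuchi \cite{Ta}, and no other projectively induced metric is known to be Einstein, to have constant scalar curvature, or even to be extremal. Loi, Salis and Zuddas \cite{LSZ} conjectured that every projectively induced extremal metric lives on an open subset of a flag manifold.

The conjecture bears on geometric quantization. Cahen, Gutt and Rawnsley \cite{CGR} call the quantization of a compact K\"ahler manifold \emph{regular} if the Bergman density of every power of the prequantum bundle is constant. Flag manifolds have this property, and whether they are the only examples is an old question (see \cite{ALZ}). A regular metric has constant scalar curvature and a projectively induced multiple, so the conjecture would answer it.

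Most of what is known concerns Einstein metrics. Hulin \cite{Hu} proved that on a compact manifold the Einstein constant must be positive. Homogeneity was established for compact surfaces by Caib\u ar and Loi \cite{CL} and for compact threefolds by Lee \cite{Lee}. The toric case was settled by Huang (see \cite[\S1.3]{Lee}), after partial results of Manno--Salis and of Di Scala--Sombra \cite{DS}. Without the Einstein condition, the results we know of require small codimension, as for hypersurfaces \cite{Ko}, or a radial potential \cite{LSZ}. The Einstein equation says that the polarized volume form is a power of the polarized potential, and this is the starting point of \cite{CL,DS,Lee}. For an extremal metric there is no such identity, and the polarized metric may degenerate along additional divisors.

In this article we prove the conjecture for smooth compactifications of irreducible complex symmetric spaces $G/H$ of arbitrary rank (Theorem \ref{main}). These include all smooth bi-equivariant compactifications of simple Lie groups and the varieties of complete quadrics. The only metrics which occur are those of Hermitian symmetric spaces, such as the projective space of matrices compactifying $PGL_k$, or the Lagrangian Grassmannian compactifying $Sp_{2r}$.

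An invariant metric on $G/H$ is described by a Weyl-invariant convex function $\vp$ on a Cartan subspace. If the metric is projectively induced then $\vp=\log h$ for a Laurent polynomial $h$, and the scalar curvature becomes a rational function on a complex torus. The use of such polynomials and their Newton polytopes goes back, in the toric Einstein case, to \cite{DS}. We show that constancy of the scalar curvature is inherited by certain cosets inside $\{h=0\}$, and that it forbids ramification of the gradient map of $\vp$. Together with the Weyl symmetry, this leaves two possibilities. In the first, an intersection-theoretic inequality forces the variety to be $\PP^n$. In the second, $\vp$ is a sum of functions $\log\cosh$, and we construct the missing isometries by adapting an argument of Lee \cite{Lee}.

We do not prove the conjecture in general. Our argument uses the irreducibility of the root system, so it does not cover products or groups with a central torus. For $G/H$ of Hermitian type it covers only the K\"ahler classes which vanish on the open orbit.

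\section{Preliminaries}

Let $G$ be a simply connected complex semisimple group with an involution $\theta$, let $H^0=G^\theta$, and let $H^0\subset H\subset N_G(H^0)$. Choose a $\theta$-stable compact real form $U$ and put $K=U\cap H^0$. We assume throughout that the symmetric space $U/K$ is irreducible. A simple group $G_0$ arises by taking $G=G_0\times G_0$. By a \emph{symmetric variety} we mean a compact connected complex manifold $X$ with a holomorphic action of $G$ which has an open orbit $G\cdot o\cong G/H$. We write $n=\dim X$.

We normalize $\omega_{FS}=i\partial\bar\partial\log|z|^2$ and define the scalar curvature by $S=\mathrm{tr}_\omega\mathrm{Ric}$, so that $S=n(n+1)$ on $\PP^n$. A metric is \emph{extremal} if the $(1,0)$-gradient of $S$ is holomorphic.

\beg{thm}\label{main}
Let $\omega$ be a projectively induced extremal metric on a symmetric variety $X$. If $U/K$ is Hermitian, assume that $\omega$ is exact on $G/H$. Then $(X,\omega)$ is a Hermitian symmetric space of compact type.
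\end{thm}

Write $\mathfrak g=\mathfrak h\oplus\mathfrak p$, and let $\fa\subset\mathfrak p\cap i\mathfrak u$ be a maximal abelian subspace, of dimension $r$. Let $R\subset\fa^*$ consist of the doubles of the restricted roots, with their multiplicities $m_\alpha$. It is an irreducible, possibly nonreduced, root system with Weyl group $W$, and $n=r+\sum_{\alpha\in R^+}m_\alpha$. Let $\Lambda$ be its weight lattice and $T=\mathrm{Hom}(\Lambda,\C^*)$. We use linear coordinates $t\in\fa_\C$ on $T$ and write $\partial_\alpha$ for the derivative along the coroot $\alpha^\vee$. The reflection $s_\alpha$ acts on $T$ by
\begin{equation}\label{refl}
s_\alpha(x)=x\cdot\alpha^\vee\big(e^\alpha(x)\big)^{-1},
\end{equation}
so it fixes the \emph{wall} $\{e^\alpha=1\}$ pointwise.

A $U$-invariant function on $G/H$ is determined by its value $\vp(t)$ at the points $\exp(t/2)\cdot o$, $t\in\fa$. Up to a constant, the density of $(i\partial\bar\partial\vp)^n$ with respect to the invariant measure is
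\begin{equation}\label{density}
D=\det\vp''\prod_{\alpha\in R^+}\left(\frac{\partial_\alpha\vp}{\sinh(\alpha/2)}\right)^{m_\alpha};
\end{equation}
see \cite{Bi,De20}. Linearizing \eqref{density} gives the Laplacian on invariant functions, and hence the scalar curvature:
\begin{equation}\label{scal}
\Delta F=\mathrm{tr}\big((\vp'')^{-1}F''\big)+\sum_{\alpha\in R^+}m_\alpha\frac{\partial_\alpha F}{\partial_\alpha\vp},
\qquad S=-\Delta\log D.
\end{equation}

\begin{lem}\label{setup}
Under the hypotheses of Theorem \ref{main}, $S$ is constant. After applying an automorphism of $X$, the metric is induced by an immersion $\iota$ with $\iota(g\cdot o)=[gv]$, where $v$ is an $H^0$-fixed vector in a representation of $G$ which is unitary for $U$. The function
\[
h(t)=|\exp(t/2)v|^2
\]
is a $W$-invariant Laurent polynomial on $T$ with nonnegative coefficients and $r$-dimensional Newton polytope, and $\vp=\log h$ is a potential for $\omega$. The lattice generated by the differences of the exponents of $h$ contains $R$.
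\end{lem}

\begin{proof}
The identity component of the isometry group of an extremal metric is a maximal compact subgroup of $\mathrm{Aut}^0(X)$ \cite{Ca85}, so we may assume that $\omega$ is $U$-invariant. The gradient of $S$ is then a $G$-invariant vector field. It vanishes because $H^0$ fixes no nonzero vector of $\mathfrak p$.

We may assume that $\iota(X)$ lies in no hyperplane. By Calabi's rigidity theorem \cite{Ca53}, $\iota$ is equivariant for a projective unitary representation of $U$. This lifts to a linear representation, which extends to $G$. The group $H^0$ acts on the line $\iota(o)=[v]$ by a character. If $U/K$ is not Hermitian, the character is trivial since $H^0$ is semisimple. Otherwise it is trivial since $\omega$ is exact on $G/H$.

Let $v=\sum v_\beta$ be the decomposition into $\fa$-weight vectors. Then $h=\sum|v_\beta|^2e^\beta$. Since $v$ is $K$-fixed, $h$ is $W$-invariant and its exponents lie in $\Lambda$ \cite[Ch.~V, \S4]{He}. Its Newton polytope has dimension $r$ because $\vp''>0$.

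Finally, suppose that all differences of exponents are trivial on $b\in\exp\fa_\C$. Then $b$ fixes $[v]$. As $\iota$ is an immersion, the stabilizer of $[v]$ has Lie algebra $\mathfrak h$, so $b$ normalizes $\mathfrak h$. Applying $\mathrm{Ad}_b$ to $E+\theta E$, where $E$ is a restricted root vector, gives $e^\alpha(b)=1$ for all $\alpha\in R$. This proves the last claim.
\end{proof}

From now on $h$ denotes this polynomial. The right-hand side of the formula for $S$ in \eqref{scal} is a rational function on $T$, and so it is constant on all of $T$.

\section{Scalar curvature on the complex torus}

In this section we derive two consequences of the constancy of $S$. The first passes to cosets of subtori, so we begin by writing the equation in a form which survives this restriction.

Let $C\subset T$ be a coset of a subtorus with Lie algebra $\fc$, and put
\[
R_C=\{\alpha\in R^+:\alpha^\vee\in\fc\},\qquad R'_C=\{\alpha\in R^+:\alpha|_\fc\ne0\}.
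\]
Note that $R_C\subset R'_C$. We call a Laurent polynomial $h_C$ on $C$ \emph{full} if its Newton polytope has dimension $\dim C$. For such a polynomial put $\vp=\log h_C$ and
\[
D_C=\det\vp''\;\frac{\prod_{\alpha\in R_C}(\partial_\alpha\vp)^{m_\alpha}}{\prod_{\alpha\in R'_C}\sinh(\alpha/2)^{m_\alpha}},
\qquad S_C=-\Delta_C\log D_C.
\]
Here $\Delta_C$ is given by \eqref{scal}, with Hessians taken along $\fc$ and the sum taken over $R_C$. If $C$ is a point we set $S_C=0$. Lemma \ref{hess}(1) below shows that these expressions make sense.

\begin{defn}
The pair $(C,h_C)$ is \emph{admissible} if $h_C$ is full and
\begin{enumerate}
\item[(A1)] $h_C$ is invariant under $s_\alpha$ for $\alpha\in R_C$,
\item[(A2)] $h_C$ vanishes on $C\cap\{e^\alpha=1\}$ for $\alpha\in R'_C\setminus R_C$, and
\item[(A3)] $S_C$ is constant.
\end{enumerate}
\end{defn}

Thus $(T,h)$ is admissible. We will need the following standard facts.

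\begin{lem}\label{hess}
Let $f$ be a full Laurent polynomial, with complex coefficients, on a torus of dimension $d\ge1$, and let $A=(\log f)''$. Then
\begin{enumerate}
\item $\det A\not\equiv0$, and
\item if $f$ is irreducible, then near a general point of $\{f=0\}$ the function $f^{d+1}\det A$ is holomorphic and nonzero, and $A^{-1}=O(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand at a vertex of the Newton polytope: $\log f=\beta_0+c+\sum c_\beta e^\beta$. The exponents with $c_\beta\neq0$ lie in a pointed cone and span the whole space. By the Cauchy--Binet formula, $\det A$ is the sum of $\det(B)^2\prod_{\beta\in B}c_\beta e^\beta$ over bases $B$ of such exponents. For a generic linear functional which is positive on the cone, there is a unique basis of least total weight. Its term cannot cancel, which proves (1).

For (2), note that $f^{d+1}\det A$ is the determinant of
\[
M=\begin{pmatrix}f&df\\ df^{\,t}&f''\end{pmatrix}.
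\]
Suppose that $\det M$ vanishes on $\{f=0\}$. Then the Gauss map $[df]$ of this hypersurface has positive-dimensional fibers. In the coordinates $t$, a general fiber is locally an affine subspace \cite[\S2]{GH}. It is also algebraic, so its components are open subsets of cosets of subtori. There are only countably many subtori, so $\{f=0\}$ is invariant under a nontrivial one, and $f$ is not full. Hence $M$ is invertible at a general point of $\{f=0\}$. The lower right block of $M^{-1}$ is $(fA)^{-1}$, so $A^{-1}=O(f)$.
\end{proof}

Let $(C,h_C)$ be admissible, and let $f$ be an irreducible factor of $h_C$ of multiplicity $a$. The \emph{span} of $f$ is the subspace $V\subset\fc^*$ spanned by the differences of its exponents, and we write $d=\dim V$. After multiplication by a monomial, $f$ is invariant under the subtorus with Lie algebra $V^\perp$. Let $C'\subset\{f=0\}$ be a general coset of this subtorus, and put
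\[
h_{C'}=(h_C/f^a)|_{C'},\qquad q=\sum_{\alpha\in R_C\setminus R_{C'}}m_\alpha .
\]
Let $j$ be the order of the denominator of $D_C$ along $\{f=0\}$. Note that $j=0$ if $d\ge2$.

\begin{prop}\label{cut}
The pair $(C',h_{C'})$ satisfies {\rm(A1)} and {\rm(A2)}. If $h_{C'}$ is full, then $D_C$ has a pole of order $\lambda=d+1+q+j$ along $\{f=0\}$, and
\begin{equation}\label{limit}
S_C=\frac{\lambda(d+q)}{a}+S_{C'}.
\end{equation}
In particular, $(C',h_{C'})$ is then admissible.
\end{prop}

\begin{proof}
For $\alpha\in R_{C'}$, \eqref{refl} shows that $s_\alpha$ preserves $C'$ and $f$. This gives (A1).

Next let $\alpha\in R'_{C'}\setminus R_{C'}$. If $\alpha\notin R_C$, every component of its wall in $C$ lies in $\{h_C=0\}$. None of them equals $\{f=0\}$, since $e^\alpha$ is not constant on $C'$. If $\alpha\in R_C$, then $f\circ s_\alpha$ is a factor of $h_C$. Its span $s_\alpha V$ differs from $V$, because $\alpha^\vee\notin V^\perp$ and $\alpha|_\fc\notin V$. So $f\circ s_\alpha$ divides $h_C/f^a$, and it agrees with $f$ on the wall. In both cases we obtain (A2).

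Now suppose that $h_{C'}$ is full. Choose linear coordinates $(t_1,t_2)$ such that $f=f(t_1)$ and $t_2$ runs along $C'$. Near a general point of $C'$ we have $\vp=a\log f+\psi$ with $\psi$ holomorphic, and $\psi_{22}$ is invertible by Lemma \ref{hess}(1). Let $A$ be the Hessian of $\log f$ in $t_1$, and let $B=\psi_{11}-\psi_{12}\psi_{22}^{-1}\psi_{21}$. Then
\begin{equation}\label{block}
\det\vp''=\det A\cdot\det(a+A^{-1}B)\cdot\det\psi_{22}.
\end{equation}
The upper left block of $(\vp'')^{-1}$ is $(a+A^{-1}B)^{-1}A^{-1}$. By Lemma \ref{hess}(2), this block and the off-diagonal blocks are $O(f)$, and the lower right block is $\psi_{22}^{-1}+O(f)$.

For $\alpha\in R_{C'}$ we have $\partial_\alpha\vp=\partial_\alpha\psi$. For $\alpha\in R_C\setminus R_{C'}$ we have $\partial_\alpha\vp=a\,\partial_\alpha f/f+O(1)$. Here $\partial_\alpha f\ne0$ on a general $C'$, since $\{f=0\}$ is not invariant under $\alpha^\vee$. It follows that $D_C=f^{-\lambda}P$, where $P$ is holomorphic and nonzero. The factors which depend only on $t_1$ are constant along $C'$, so $P|_{C'}$ is a constant multiple of $D_{C'}$. Letting $f\to0$, we find
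\[
\Delta_C\log f\to\frac{d+q}{a},\qquad \Delta_C\log P\to\Delta_{C'}\log D_{C'},
\]
and \eqref{limit} follows.
\end{proof}

The second consequence concerns the gradient map $\mu=d\vp:C\setminus\{h_C=0\}\to\fc^*$.

\begin{prop}\label{noram}
Let $(C,h_C)$ be admissible, and let $Y\subset C$ be a prime divisor not contained in $\{h_C=0\}$. If $\mu|_Y$ is generically an immersion, then $\det\vp''$ does not vanish identically on $Y$.
\end{prop}

\begin{proof}
Suppose that it does. Near a general point of $Y$ there are local coordinates $(y,y')$ on $C$ and $(w,w')$ on $\fc^*$ in which $Y=\{y=0\}$ and $\mu$ is given by $w=y^e$, $w'=y'$, with $e\ge2$.

Put $Q(\mu)=\prod_{\alpha\in R_C}\mu(\alpha^\vee)^{m_\alpha}$, and let $k$ be the order of $Q$ along $\{w=0\}$. If $Y$ lies in the wall of some $\alpha\in R'_C$, then $\alpha\in R_C$ by (A2), and $\mu(\alpha^\vee)=0$ on $Y$ by (A1). Hence the denominator of $D_C$ vanishes to order at most $k$ along $Y$. The order $l$ of $D_C$ along $Y$ therefore satisfies
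\[
l\ge(e-1)+ke-k>0.
\]

Regard $\nu=-d\log D_C$ as a vector field along $\mu$ on $\fc^*$. Then $S_C=Q^{-1}\mathrm{div}(Q\nu)$, and $\nu=-l\,dy/y+O(1)$. On $Y$, the element $dw\in\fc$ annihilates the image of the symmetric matrix $\vp''$, so it spans the kernel of $\vp''$. This kernel is transverse to $Y$, and thus $c=\langle dy,dw\rangle\ne0$. Since $\partial_w=e^{-1}y^{1-e}\partial_y$, we obtain
\[
S_C=-l\,c\left(k-\frac1e\right)y^{-e-1}+O(y^{-e}).
\]
As $k$ is an integer and $e\ge2$, this contradicts (A3).
\end{proof}

\begin{lem}\label{onedim}
Let $f$ be a Laurent polynomial in one variable $x=e^t$ with $p\ge1$ distinct zeros in $\C^*$, and suppose that $(\log f)''$ has no zeros in $\C^*$. Then $f$ is a monomial times $(x^p-c)^a$. In particular, this holds for every admissible pair with $\dim C=1$.
\end{lem}

\begin{proof}
The map $(\log f)':\PP^1\to\PP^1$ has degree $p$, has simple poles, and is ramified only at $0$ and $\infty$. By the Riemann--Hurwitz formula it is totally ramified at both points, so it is a M\"obius function of $x^p$. Integrating gives the first claim. The second follows from Proposition \ref{noram}.
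\end{proof}

\section{Factorization of the potential}

In this section we combine the preceding results with the irreducibility of $R$ to determine how $h$ can factor.

\begin{thm}\label{factor}
One of the following holds.
\begin{enumerate}
\item We have $r\ge2$, and $h$ has an irreducible factor whose span has dimension $r$.
\item There is an orthogonal basis $\ve_1,\dots,\ve_r\in\Lambda$ of $\fa^*$, permuted transitively up to sign by $W$, such that
\[
h=c\prod_{i=1}^r\cosh(\ve_i/2)^a,\qquad R\subset\{\pm\ve_i\pm\ve_j\ (i\neq j),\ \pm\ve_i,\ \pm2\ve_i\}.
\]
\end{enumerate}
\end{thm}

The proof rests on two lemmas. The first excludes factors of intermediate dimension, and the second deals with products of binomials.

\begin{lem}\label{middle}
No irreducible factor of $h$ has a span of dimension $d$ with $2\le d<r$.
\end{lem}

\begin{proof}
Let $f$ be such a factor, with span $V$. Let $R_1$ be the set of roots which are neither in $V$ nor orthogonal to $V$. It is nonempty because $R$ is irreducible. Reflections in the other roots preserve $V$, and hence $R_1$, while reflections in the roots of $R_1$ preserve its linear span. So this span is $W$-invariant, and $R_1$ spans $\fa^*$.

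Put $k=r-d$. Choose $\alpha_1,\dots,\alpha_k\in R_1$ which form a basis modulo $V$, and choose $\beta\in R_1$ outside their span. There are integers $N\ne0$ and $n_1,\dots,n_k$ such that
\[
\eta=N\beta-\sum_i n_i\alpha_i\in V\setminus\{0\}.
\]
Since $\beta\notin V$, we may assume that $n_k\ne0$.

Apply Proposition \ref{cut} to $(T,h)$ and $f$, obtaining a general coset $C_k\subset\{f=0\}$ of dimension $k$. By (A2), its polynomial vanishes on the walls of $\alpha_1,\dots,\alpha_k$ and $\beta$. It is therefore full, and the pair is admissible. If $k>1$, apply the proposition again to a component of the wall of $\alpha_1$ in $C_k$, then to a component of the wall of $\alpha_2$, and so on up to $\alpha_{k-1}$. At each step the remaining $\alpha_i$ show, by (A2), that the new polynomial is full.

We arrive at an admissible pair on a one-dimensional coset $C_1\subset C_k$, on which $e^{\alpha_i}=1$ for $i<k$. Both $e^{\alpha_k}$ and $e^\beta$ are nonconstant on $C_1$. Choose $x,x'\in C_1$ with $e^{\alpha_k}(x)=1$ and $e^\beta(x')=1$. By (A2), both points are zeros of $h_{C_1}$, so $x'/x$ has finite order by Lemma \ref{onedim}. Hence $e^\eta(x')$ is a root of unity.

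But $e^\eta$ is constant on $C_k$, and $C_k$ was a general coset in $\{f=0\}$. So $e^\eta$ takes only countably many values on a Zariski open subset of this irreducible hypersurface, and it must be constant there. The hypersurface is then a coset of a subtorus, which means that $d=1$.
\end{proof}

\begin{lem}\label{binom}
If all irreducible factors of $h$ have one-dimensional span, then
\[
h=c\,e^{\beta_0}\prod_{i=1}^r(1+c_ie^{\ve_i})^{a_i}
\]
for some linearly independent $\ve_1,\dots,\ve_r\in\Lambda$.
\end{lem}

\begin{proof}
Collecting parallel factors, we write $\vp=\beta_0+\sum_{i=1}^N\vp_i(v_i(t))$. Here the $v_i\in\Lambda$ are primitive and pairwise nonproportional, they span $\fa^*$, and $\vp_i$ is the logarithm of a polynomial in $x_i=e^{v_i}$ with $p_i\ge1$ distinct zeros, all nonzero. Let $\Pi$ be the Newton polytope of $h$.

We first show that $\mu$ has finite fibers. Suppose that $\mu\equiv\mu_0$ on an irreducible curve in $T\setminus\{h=0\}$. At a point of its smooth projective model, with local parameter $s$, we have
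\[
t=u\log s+t_0+\delta(s),\qquad \delta(0)=0,
\]
where $u$ is a cocharacter. A factor $(x_i-z)^b$ of $h$ contributes $b\,v_i\,x_i/(x_i-z)$ to $\mu$. If this is unbounded as $s\to0$, then $v_i(u)=0$ and its pairing with $\delta$ tends to $b>0$. If it is bounded, the pairing tends to $0$. Since $\mu_0(\delta)\to0$, all contributions are bounded. Pairing with $u$ and letting $s\to0$ now gives
\[
\mu_0(u)=\min_{\beta\in\Pi}\beta(u).
\]
The cocharacters $u$ at the various points sum to zero, because principal divisors have degree zero, and they are not all zero. If $\beta_*$ is an interior point of $\Pi$, then $\mu_0(u)<\beta_*(u)$ whenever $u\ne0$. Summing over the points gives $0<0$, a contradiction.

By Proposition \ref{noram}, $\det\vp''$ thus has no zeros in $T\setminus\{h=0\}$. By \eqref{block}, it has a double pole along every component of $\{h=0\}$, since the other directions $v_i$ make the restricted polynomial full. So $\det\vp''$ is a monomial divided by the squares of the irreducible factors of $h$. For a cocharacter $u$, let $\ord_u$ be the associated monomial valuation. We have shown that
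\begin{equation}\label{orders}
\ord_u\det\vp''+\ord_{-u}\det\vp''=2\sum_ip_i|v_i(u)|.
\end{equation}

Suppose that $N>r$. We may assume that $v_1,\dots,v_r$ is a basis and that $v_{r+1}$ has a nonzero $v_r$-component. Choose $u\ne0$ which is annihilated by $v_1,\dots,v_{r-1}$. The set $I=\{i:v_i(u)\ne0\}$ has at least two elements, and $\ord_{\pm u}\vp_i''>0$ for $i\in I$. By the Cauchy--Binet formula,
\[
\det\vp''=\sum_B\det(v_B)^2\prod_{i\in B}\vp_i'',
\]
where $B$ runs over bases. The bases with exactly one element in $I$ contribute
\[
E\sum_{i\in I}v_i(u)^2\vp_i''.
\]
Here $E$ is, up to a constant, the Hessian determinant of $\sum_{i\notin I}\vp_i$ on the quotient by $u$. It is nonzero by Lemma \ref{hess}(1), and $\ord_{\pm u}E=0$. The leading terms of the $\vp_i''$, $i\in I$, are multiples of distinct characters, so they do not cancel. The other bases contribute terms of higher order. Therefore
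\[
\ord_{\pm u}\det\vp''=\min_{i\in I}\ord_{\pm u}\vp_i''.
\]
As a rational function of $x_i$, $\vp_i''$ has $2p_i$ poles and hence $2p_i$ zeros. So the left side of \eqref{orders} is at most $2p_i|v_i(u)|$ for each single $i\in I$, which is impossible.

Thus $N=r$, and $\det\vp''$ is a constant multiple of $\prod_i\vp_i''$. No $\vp_i''$ vanishes in $\C^*$, and Lemma \ref{onedim} gives the claim with $\ve_i=p_iv_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
If (1) fails, Lemma \ref{middle} shows that $h$ has the form given in Lemma \ref{binom}. Its coefficients are nonnegative, so $c_i>0$. The group $W$ preserves the set of exponents of $h$, so it acts on the basis $\{\ve_i\}$ by signed permutations. Since $W$ acts irreducibly on $\fa^*$, this action is transitive, the $\ve_i$ are orthogonal and of equal length, and the $a_i$ are all equal to some $a$. The Newton polytope is centered at the origin, so $\beta_0=-\frac a2\sum\ve_i$. The unique minimum of $\vp$ on $\fa$ is fixed by $W$, so it is at $t=0$, and this gives $c_i=1$.

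A reflection which is a signed permutation has its root proportional to some $\ve_i$ or $\ve_i\pm\ve_j$. By Lemma \ref{setup} we have $R\subset\bigoplus\Z\ve_i$, and $\ve_i(\alpha^\vee)\in\Z$ since $\ve_i\in\Lambda$. These conditions leave only the roots listed in (2).
\end{proof}

\section{Homogeneity}

We now treat the two cases of Theorem \ref{factor}, which will complete the proof of Theorem \ref{main}. Write $\iota=[s_0:\dots:s_N]$ and $L=\iota^*\mathcal O(1)$. We will use the kernel
\[
\mathbf h(x,y)=\sum_ls_l(x)\overline{s_l(y)},
\]
which is a holomorphic section of $L\boxtimes\overline L$ on $X\times\overline X$. It does not vanish on the diagonal.

\begin{prop}\label{caseone}
In case {\rm(1)} of Theorem \ref{factor}, $(X,\omega)$ is $\PP^n$ with a multiple of a Fubini--Study metric.
\end{prop}

\begin{proof}
Let $f$ be an irreducible factor with $r$-dimensional span, and let $a$ be its multiplicity. Apply Proposition \ref{cut}. Here $C'$ is a point, $q=n-r$ and $j=0$. So $D$ has a pole of order $n+1$ along $\{f=0\}$, and
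\begin{equation}\label{svalue}
S=\frac{n(n+1)}a.
\end{equation}

The action of $U$ on the diagonal extends to a holomorphic action of $G$ on $X\times\overline X$ which preserves $\mathbf h$. The map $t\mapsto\exp(t/2)\cdot o$ extends to a holomorphic map $\fa_\C\to X\times\overline X$. Along it, $\mathbf h$ becomes $h$ and $\det(\partial_x\bar\partial_y\log\mathbf h)$ becomes $D$, up to units. The Jacobian of the Cartan decomposition is $\prod\sinh(\alpha/2)^{m_\alpha}$, so away from the walls this map is transverse to the $G$-orbits. A general point of $\{f=0\}$ lies on no wall. Hence $\mathbf h$ has an irreducible factor $\mathbf h_1$ of multiplicity $a$ along which $\det(\partial_x\bar\partial_y\log\mathbf h)$ has a pole of order $n+1$.

The leading coefficient of this pole is $a^n\,\mathbf h_1^{n+1}\det(\partial_x\bar\partial_y\log\mathbf h_1)$. As in Lemma \ref{hess}, this is a bordered determinant, so it is a global holomorphic section, and we have just seen that it is not zero. Let $L_1$ be the class of the divisor $\{\mathbf h_1(\cdot,y)=0\}$ for a general $y$. Restricting to $X\times\{y\}$ shows that $K_X+(n+1)L_1$ is effective. The class $L-aL_1$ is effective too. Since $L$ is ample and $S$ is constant,
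\[
S=n\,\frac{-K_X\cdot L^{n-1}}{L^n}\le n(n+1)\frac{L_1\cdot L^{n-1}}{L^n}\le\frac{n(n+1)}a.
\]
By \eqref{svalue}, both inequalities are equalities. Thus $L=aL_1$ and $-K_X=(n+1)L_1$. The Kobayashi--Ochiai theorem \cite{KO} gives $X\cong\PP^n$. The metric has constant scalar curvature in a multiple of $c_1(X)$, so it is Einstein, and the claim follows from the uniqueness theorem of Bando and Mabuchi \cite{BM}.
\end{proof}

For the second case we use the following result of Lee \cite[\S2.2, (2.3)]{Lee}, which is a form of Berndtsson's convexity theorem \cite{Be}. Suppose that $\omega=\iota^*\omega_{FS}$ satisfies $\mathrm{Ric}=\kappa\omega$ with $\kappa>0$. For $B=\mathrm{diag}(b_0,\dots,b_N)$ real, put
\begin{equation}\label{ding}
Z(\tau)=\int_X\left(\frac{\sum_le^{2\tau b_l}|s_l|^2}{\sum_l|s_l|^2}\right)^{-\kappa}\omega^n.
\end{equation}
Then $\log Z$ is concave. If it is affine, the vector field on $\PP^N$ generated by $B$ is tangent to the immersion $\iota$. Lee estimates \eqref{ding} using neighborhoods of two points. We follow his argument, with one of the points replaced by an orbit of $H^0$.

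\begin{prop}\label{casetwo}
In case {\rm(2)} of Theorem \ref{factor}, $(X,\omega)$ is a Hermitian symmetric space of compact type.
\end{prop}

\begin{proof}
Write $\gamma_i=\cosh(\ve_i/2)$. Up to constants, $\det\vp''=\prod\gamma_i^{-2}$, and the quotient $\partial_\alpha\vp/\sinh(\alpha/2)$ equals
\[
(\gamma_i\gamma_j)^{-1}\ \text{ for }\alpha=\ve_i\pm\ve_j,\qquad
\gamma_i^{-2}\ \text{ for }\alpha=2\ve_i,\qquad
\gamma_i^{-1}\ \text{ for }\alpha=\ve_i.
\]
Let $n_2$ be the sum of the multiplicities of the positive roots of the last type, and let $n_1=n-n_2$. By \eqref{density} and $W$-invariance, $D$ is a constant multiple of $\prod\gamma_i^{-\lambda}$, where $r\lambda=2n_1+n_2$. So $\omega$ is Einstein with constant $\kappa=\lambda/a$, and
\begin{equation}\label{balance}
\kappa\,ra=n+n_1.
\end{equation}

Define $t_0\in\fa_\C$ by $\ve_i(t_0)=\pi\sqrt{-1}$ for all $i$, and let $Y$ be the $H^0$-orbit of $\exp(t_0)H^0$ in $G/H^0$. The roots with $e^{\alpha(t_0)}\ne1$ are exactly those of the form $\pm\ve_i$, so $Y$ has codimension $n_1$. The function $\Psi(gH^0)=\langle gv,v\rangle$ is $H^0$-invariant, and $\Psi(\exp(t)H^0)=h(t)$.

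We claim that $\Psi$ vanishes to order at least $ra$ along $Y$. Let $\mathfrak h_0\oplus\mathfrak p_0$ be the centralizer of $\exp(2t_0)$ in $\mathfrak g$, decomposed under $\theta$. The map $\xi\mapsto\exp(t_0)\exp(\xi)H^0$, $\xi\in\mathfrak p_0$, is a slice transverse to $Y$. Conjugation by $\exp(t_0)$ preserves $\mathfrak h_0$, so the pullback of $\Psi$ to $\mathfrak p_0$ is $\mathfrak h_0$-invariant. Its restriction to $\fa_\C$ is $h(t_0+\xi)$, which vanishes to order $ra$. The conjugates of the Cartan subspace $\fa_\C$ are dense in $\mathfrak p_0$, so all Taylor components of degree less than $ra$ vanish. This proves the claim.

Fix a small piece of $Y$, and regard it as a submanifold of $X$ by means of the covering $G/H^0\to G/H$. Let $\Omega_\delta$ be its $\delta$-neighborhood, whose volume is at least $c\,\delta^{2n_1}$. Since $\langle g_1v,g_2v\rangle=\Psi(g_2^*g_1H^0)$, the claim gives, in local frames,
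\begin{equation}\label{small}
|\mathbf h(x,y)|\le C\delta^{ra}\qquad\text{for }x\in\Omega_\delta,\quad \mathrm{dist}(y,o)\le\delta.
\end{equation}

Split the filtration of the span of the $s_l$ by order of vanishing at $o$ orthogonally. After a unitary change of coordinates, $s_l$ vanishes to order $b_l$ at $o$, and the initial terms of the $s_l$ are linearly independent. For small $\delta$, the supremum of $|\sum z_l\overline{s_l(y)}|^2$ over $\mathrm{dist}(y,o)\le\delta$ is then comparable to $\sum|z_l|^2\delta^{2b_l}$, uniformly in $z$ and $\delta$. Hence \eqref{small} implies
\[
\sum_l\delta^{2b_l}|s_l|^2\le C\delta^{2ra}\quad\text{on }\Omega_\delta.
\]
On the other hand, $\sum\delta^{-2b_l}|s_l|^2\le C$ on the $\delta$-ball around $o$. Take these $b_l$ in \eqref{ding}, and put $\delta=e^{-\tau}$ with $\tau$ large. Integrating over the two regions and using \eqref{balance}, we obtain
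\[
Z(\tau)\ge c\,e^{-2n\tau},\qquad Z(-\tau)\ge c\,e^{2(\kappa ra-n_1)\tau}=c\,e^{2n\tau}.
\]
The concave function $\log Z(\tau)+2n\tau$ is thus bounded below on $\mathbb R$, so it is constant.

It follows that the unitary group $e^{\sqrt{-1}\vartheta B}$, $\vartheta\in\mathbb R$, induces holomorphic isometries of $X$. One of the $b_l$ is $0$ and $n$ of them are $1$, and the corresponding ratios of sections are local coordinates at $o$. So these isometries fix $o$ and act on $T_oX$ by the scalars $e^{\sqrt{-1}\vartheta}$.

Consider the orbit of $o$ under the compact group of holomorphic isometries. Its tangent space at $o$ is invariant under these scalars, and it contains the real form $T_o(U\cdot o)$ of $T_oX$. The orbit is therefore open, and so it is all of $X$. Taking $\vartheta=\pi$ gives a holomorphic geodesic symmetry at $o$, and hence at every point. Since $\kappa>0$, the symmetric space is of compact type.
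\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{setup}, Theorem \ref{factor}, and Propositions \ref{caseone} and \ref{casetwo}.
\end{proof}

\section{Regular quantizations and wonderful compactifications}

Let $L$ be a Hermitian holomorphic line bundle on $X$ whose curvature is a K\"ahler form $\omega$. The Bergman density of $L^k$ is $\rho_k=\sum|\sigma_l|^2$, where $\{\sigma_l\}$ is a basis of $H^0(X,L^k)$ which is orthonormal for the volume form $\omega^n/n!$.

\begin{cor}
Let $X$ be a symmetric variety, and if $U/K$ is Hermitian assume that $\omega$ is exact on $G/H$. If $\rho_k$ is constant for infinitely many $k$, then $(X,\omega)$ is a Hermitian symmetric space. In particular, this holds if the quantization is regular.
\end{cor}

\begin{proof}
For large $k$ the $\sigma_l$ embed $X$ in projective space, and the induced form is $k\omega+i\partial\bar\partial\log\rho_k$. So some multiple of $\omega$ is projectively induced. The second coefficient in the asymptotic expansion of $\rho_k$ is a nonzero multiple of $S$ \cite{Lu}, so $S$ is constant. Now apply Theorem \ref{main}.
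\end{proof}

Let us finish with a family of examples. Let $X$ be the wonderful compactification of an adjoint simple group of rank $r\ge2$ \cite{DP}. It carries a K\"ahler--Einstein metric \cite{De17}. Its Picard number is $r$, and by \cite{LS} it carries extremal metrics in all K\"ahler classes near $c_1(X)$, most of which are not Einstein. The classes of the boundary divisors are the simple roots, which are not dominant, so these divisors are not nef and $X$ is not homogeneous. By Theorem \ref{main}, no extremal metric on $X$, in any K\"ahler class, is projectively induced, and $X$ admits no regular quantization.

\end{document}
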